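\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}

\title[Second class particles and pairings]
{Second class particles and pairings of configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give an elementary proof of Bufetov's theorem on the probability that a second class particle leaves the half-line TASEP. The Hecke algebra and the multi-species process are replaced by a simple pairing of two ordinary configurations. A $q$-deformed pairing gives the companion results for the half-line ASEP and for qTAZRP. The three published formulas need corrections, which we supply.
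\end{abstract}

\maketitle

\section{Introduction}

The idea of locating a second class particle by means of a one-species process goes back to Ferrari--Kipnis \cite{FK}. Their identity is an instance of the color-position symmetry \cite{AHR}, \cite{AAV}, \cite{BB}, which Bufetov \cite{B} derived from the anti-involution of a Hecke algebra (see also \cite{K1}). The main application there, \cite[Theorem 4.3]{B}, is the probability that a second class particle leaves the half-line TASEP. It has two companions, \cite[Theorems 4.4 and 4.7]{B}, for the half-line ASEP and for qTAZRP. The later work of Chen \cite{C} on the half-line also passes through the colored process. In this paper we prove the three results with one-species processes only. This simplifies the argument in two ways.

First, for TASEP no algebra is left. Given two configurations $\eta$ and $\xi$, consider
$$
\min_{x \ge 0} \bigl( x + \text{the number of particles of $\eta$ and of $\xi$ to the right of $x$} \bigr).
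$$
A jump attempt has the same effect on this number whether it is applied to $\eta$ or to $\xi$. So all attempts can be moved from a given initial configuration to the empty one, and this yields the exit probability at any fixed time (Section \ref{sec:2}). The main theorem (Theorem \ref{th:main}) then follows in one line from the results of Liggett and Grosskinsky which are also quoted in \cite{B}. We include a short proof of these results too, so that the main theorem is proved from scratch.

Second, for $q>0$ it is enough to replace the minimum by a random matching which obeys one local rule (Section \ref{sec:3}). This gives Theorems \ref{th:asep} and \ref{th:zrp}. In particular, qTAZRP is treated directly, without the fused process ASEP(q,M) and the limit $M \to \infty$. The outside inputs for these two theorems are classical one-species results of Liggett and Andjel--Vares.

We stress that the formulas printed in \cite{B} are not all correct. The main theorem has an off-by-one error for $\alpha>1/2$, and the two companions need larger changes. We prove corrected statements for the same models and the full range of parameters; the differences are explained in Remarks \ref{rem:1}, \ref{rem:2} and \ref{rem:3}.

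Several ingredients are known. Treating a second class particle as a difference of two particle counts is the idea of \cite{FK}. Lemma \ref{lem:pair} is a local half-line form of the skew time reversibility of TASEP (see e.g. \cite{MQR}), that is, of the reflection symmetry of last passage percolation; the latter model was applied to second class particles in \cite{CP}. The random matching is the queue of Martin \cite{M}. The closest work is that of Bufetov--Dordzhiev \cite{BD}. Up to a reflection and a particle-hole exchange, the variable $M$ of Section \ref{sec:asep} is their oriented distance, and the bulk part of our duality is their Theorem 3.8. They work without a boundary and use this duality together with the color-position symmetry. What we add is the boundary term, the zero range version, and the observation that the pairing makes the colored process unnecessary. Other dualities for the open ASEP can be found in \cite{K2}, \cite{BC}.

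\section{A pairing of TASEP configurations}
\label{sec:2}

\subsection{Notation}

In the half-line ASEP on $\Z_{\ge 1}$ particles jump to the right with rate $1$ and to the left with rate $q \in [0;1)$. At position $1$ they are created with rate $\alpha>0$ and removed with rate $\gamma \ge 0$. Each position holds at most one particle. TASEP is the case $q=\gamma=0$. We write $|\eta|$ for the number of particles in a configuration $\eta$, and $\eta[a;b]$ for the number of those in $[a;b]$. Throughout the paper, $\xi_t$ is the process started from the empty configuration $\varnothing$.

Fix $1 \le k \le l$. We start with first class particles at $1, \dots, k-1$, a second class particle at $l$, and holes elsewhere. Let $\eta^+$ and $\eta^-$ be the configurations in which the second class particle is counted as a particle and as a hole, respectively. If $\eta^+_t$ and $\eta^-_t$ are run with the same clocks, the second class particle is their only discrepancy. While at position $1$, it disappears with rate $\alpha+\gamma$. Call the time of this event the \textit{exit time} $\sigma$. Then
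\begin{equation}
\label{eq:count}
\Prob(\sigma>t) = \E |\eta^+_t| - \E |\eta^-_t|.
\end{equation}

When $t$ is fixed, we work on a segment $[1;L]$, $L \ge l$, with a closed right end. This changes nothing until a particle reaches $L$, so Propositions \ref{prop:tasep} and \ref{prop:asep} pass to the half-line as $L \to \infty$.

\subsection{The pairing}

For two configurations $\eta, \xi$ set
$$
S(x) := x + \eta[x+1;L] + \xi[x+1;L], \qquad \langle \eta, \xi \rangle := \min_{0 \le x \le L} S(x).
$$
Note that
\begin{equation}
\label{eq:incr}
S(x)-S(x-1) = 1-\eta(x)-\xi(x).
\end{equation}
In particular, $\langle \eta, \varnothing \rangle = |\eta|$. For $0 \le i<L$ let $A_i$ be the map which moves a particle from $i$ to $i+1$ if this is possible, and does nothing otherwise. Position $0$ is regarded as always occupied.

\begin{lemma}
\label{lem:pair}
We have $\langle A_i \eta, \xi \rangle = \langle \eta, A_i \xi \rangle$.
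\end{lemma}

\begin{proof}
A jump from $i$ to $i+1$ in either configuration raises $S(i)$ by one and changes no other value of $S$. So the claim is clear if the jump is possible in both configurations or in neither. Suppose that it is possible in $\eta$ but not in $\xi$. Then either $\xi(i+1)=1$, or $i \ge 1$ and $\xi(i)=0$. By \eqref{eq:incr}, $S(i)=S(i+1)$ in the first case and $S(i)=S(i-1)$ in the second. Hence raising $S(i)$ does not affect the minimum, and both sides equal $\langle \eta,\xi \rangle$. The remaining case is symmetric.
\end{proof}

\subsection{The exit time}

\begin{proposition}
\label{prop:tasep}
For TASEP and any $t \ge 0$,
$$
\Prob(\sigma \le t) = \Prob \bigl( \xi_t(k)=\xi_t(k+1)=\dots=\xi_t(l)=1 \bigr).
$$
\end{proposition}

\begin{proof}
We have $\eta_t = A_{i_n} \cdots A_{i_1} \eta$, where $n$ is Poisson and the indices are i.i.d. By Lemma \ref{lem:pair},
$$
|\eta_t| = \langle A_{i_n} \cdots A_{i_1} \eta, \varnothing \rangle = \langle \eta, A_{i_1} \cdots A_{i_n} \varnothing \rangle .
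$$
The last configuration is distributed as $\xi_t$. Thus \eqref{eq:count} becomes
$$
\Prob(\sigma>t)=\E \bigl( \langle \eta^+,\xi_t \rangle - \langle \eta^-,\xi_t \rangle \bigr).
$$
For the pair $(\eta^-,\xi_t)$ the function $S$ is non-increasing up to $k-1$ and non-decreasing afterwards, so its minimum is $S(k-1)$. Passing to $\eta^+$ adds one to $S(0), \dots, S(l-1)$, and the minimum becomes $\min(S(k-1)+1,S(l))$. The difference is therefore $0$ if $S(l)=S(k-1)$, and $1$ otherwise. By \eqref{eq:incr}, $S(l)=S(k-1)$ means that $\xi_t$ fills $[k;l]$.
\end{proof}

The proof of the main theorem continues in Section \ref{sec:main} and does not use Section \ref{sec:3}.

\section{Pairings generated by a random matching}
\label{sec:3}

\subsection{The matching}

Read a word $w$ in the letters $\U,\D$ from left to right. Each $\D$ tries the still unmatched letters $\U$ before it, one at a time, starting from the nearest. The trials are independent and succeed with probability $1-q$. At the first success the two letters are matched and the trials of this $\D$ stop. Let $M(w)$ be the number of letters $\D$ which remain unmatched.

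Take any function $\varphi$ and set $f(w) := \E \varphi(M(w))$. Adjacent letters $\U\D$ are either matched with each other, or behave as if they stood in the opposite order. So for all words $u,u'$
\begin{equation}
\label{eq:rule}
f(u \U \D u') = (1-q) f(uu') + q f(u \D \U u').
\end{equation}
Iterating, we get
\begin{equation}
\label{eq:rule2}
\begin{aligned}
f(u \U \D^m u') &= (1-q^m) f(u \D^{m-1} u') + q^m f(u \D^m \U u'), \\
f(u \U^n \D u') &= (1-q^n) f(u \U^{n-1} u') + q^n f(u \D \U^n u').
\end{aligned}
\end{equation}
Here and below, terms with a vanishing coefficient are omitted.

We will construct functions $F(\eta,\xi)$ on which the generator of the process acts in the same way in either argument. The same is then true for the powers of the generator, and summing the exponential series gives
\begin{equation}
\label{eq:dual}
\E F(\eta_t,\varnothing) = \E F(\eta,\xi_t).
\end{equation}
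The series converges because in both applications the total jump rate is bounded, a jump adds at most one particle, and $F$ grows at most linearly in $|\eta|+|\xi|$.

\subsection{Half-line ASEP}
\label{sec:asep}

Set
$$
\theta := \gamma/\alpha, \qquad d_0 := 1, \qquad d_m := 1-\theta(1-q^m) d_{m-1} \quad (m \ge 1).
$$

\begin{proposition}
\label{prop:asep}
For any $t \ge 0$,
$$
\Prob(\sigma \le t) = (1+\theta) \, \E \left( \xi_t(l) \, q^{\,l-k-\xi_t[k;l-1]} \, d_{\xi_t[1;k-1]} \right).
$$
\end{proposition}

\begin{proof}
Take $\varphi(m) := (1+\theta)(d_0+\dots+d_{m-1})$, with $\varphi(0)=0$. Writing $\D$ in front of a word raises $M$ by one. A letter $\U$ written in front is tried only by the $M$ letters which were unmatched, so it lowers $M$ by one with probability $1-q^M$. Hence
\begin{equation}
\label{eq:bdry}
f(\D w)-f(w)+\theta \bigl( f(w)-f(\U w) \bigr) = (1+\theta)\, \E \bigl( d_M+\theta(1-q^M) d_{M-1} \bigr) = 1+\theta.
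\end{equation}

Let $w(\eta,\xi)$ record the up and down steps of $S$: going through $x=1,\dots,L$, write $\U$ if $\eta(x)=\xi(x)=0$, write $\D$ if $\eta(x)=\xi(x)=1$, and write nothing otherwise. Define
$$
F(\eta,\xi) := |\eta|+|\xi|-f(w(\eta,\xi)).
$$
We compare the two actions of the generator at each bond and at the boundary. Since $F$ depends only on $\eta+\xi$, they agree wherever $\eta$ and $\xi$ agree. If one of the configurations reads $00$ or $11$ on a bond, no jump across this bond changes the word. Up to symmetry, two cases remain.

If $\eta$ reads $10$ and $\xi$ reads $01$ on a bond, then the jump of $\eta$ (rate $1$) inserts $\U\D$ into the word, while the jump of $\xi$ (rate $q$) inserts $\D\U$ at the same place. The two contributions are equal by \eqref{eq:rule}.

If $\eta(1)=0$ and $\xi(1)=1$, then the boundary contributions are $\alpha(1-f(\D w)+f(w))$ and $\gamma(-1-f(\U w)+f(w))$. They are equal by \eqref{eq:bdry}.

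So \eqref{eq:dual} holds. As $F(\eta,\varnothing)=|\eta|$, equation \eqref{eq:count} gives
$$
\Prob(\sigma \le t) = \E \bigl( f(w(\eta^+,\xi_t)) - f(w(\eta^-,\xi_t)) \bigr).
$$
Put $m=\xi_t[1;k-1]$ and $n=l-k-\xi_t[k;l-1]$. Up to trailing letters $\U$, which do not affect $M$, the two words are $\D^m \U^n \D^{\xi_t(l)}$ and $\D^m$. The values of $f$ on them differ by $\xi_t(l) q^n (\varphi(m+1)-\varphi(m))$, as claimed.
\end{proof}

\subsection{qTAZRP}
\label{sec:zrp}

In this process a position $i \ge 0$ with $n$ particles sends one of them to $i+1$ with rate $1-q^n$. An infinite pile at $-1$ sends particles to $0$ with rate $1$. Start with a single second class particle at $s \ge 0$ and no other particles in $\Z_{\ge 0}$, and let $\mathfrak h(t)$ be its position. When it shares a position with $n$ first class particles, it jumps with rate $q^n(1-q)$. Thus it is the discrepancy between the processes started from one particle at $s$ and from $\varnothing$.

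\begin{proposition}
\label{prop:zrp}
For any integer $x>s$ and any $t \ge 0$,
$$
\Prob(\mathfrak h(t) \ge x) = 1-\E\, q^{\,\xi_t[x-1-s;x-1]}.
$$
\end{proposition}

\begin{proof}
Stop all particles when they reach $x$, and let $|\xi| = \xi[0;x]$. Take $\varphi(m)=m$ and define
$$
w := \U^{\eta(x-1)} \D^{\xi(0)} \, \U^{\eta(x-2)} \D^{\xi(1)} \cdots \U^{\eta(0)} \D^{\xi(x-1)}, \qquad F(\eta,\xi) := \eta(x)+|\xi|-f(w).
$$
We compare the jump of $\eta$ from $i$ with the jump of $\xi$ from $j$, where $i+j=x-2$. Put $n=\eta(i)$ and $m=\xi(j)$. If $i,j \ge 0$, then $w=u \D^m \U^n u'$, and the jumps turn this word into $u \U \D^m \U^{n-1} u'$ and $u \D^{m-1} \U^n \D u'$. By \eqref{eq:rule2}, both contribute
$$
(1-q^m)(1-q^n) \bigl( f(w)-f(u \D^{m-1} \U^{n-1} u') \bigr)
$$
to the generator. If $j=-1$, then $w=\U^n u'$ becomes $\U^{n-1}u'$ or $\U^n \D u'$, and $\eta(x)+|\xi|$ grows by one. By \eqref{eq:rule2} and $f(\D w)=1+f(w)$, both jumps contribute $(1-q^n)(1+f(w)-f(\U^{n-1}u'))$. If $i=-1$, then $w=u \D^m$ becomes $u \U \D^m$ or $u \D^{m-1}$. By \eqref{eq:rule2} and $f(w\U)=f(w)$, both jumps contribute $(1-q^m)(f(w)-f(u \D^{m-1}))$.

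So \eqref{eq:dual} holds, and it reads $\E \eta_t(x)=\E F(\eta,\xi_t)$. Adding a particle at $s$ to $\eta=\varnothing$ raises the left side by $\Prob(\mathfrak h(t) \ge x)$. On the right side it inserts a single $\U$, followed by $\xi_t[x-1-s;x-1]$ letters $\D$. This raises $F$ by the probability that this $\U$ is matched.
\end{proof}

\section{Asymptotic consequences}

\subsection{Second class particle in the half-line TASEP}
\label{sec:main}

Set $\rho_\alpha(1) := 1-\frac{1}{4\alpha}$, and for $z \ge 2$ set
$$
\rho_\alpha(z) := \frac{1}{4^z} \sum_{j=2}^z \frac{(2z-2-j)!\,(j-1)}{(z-1)!\,(z-j)!} \left( (j+1)2^j-\alpha^{-j} \right).
$$
The following one-species result is due to Liggett \cite{L1} and Grosskinsky \cite{G}.

\begin{theorem}
\label{th:LG}
For TASEP and $z,m \ge 1$, the probability that $\xi_t$ fills $[z;z+m-1]$ converges as $t \to \infty$. The limit is $\alpha^m$ if $\alpha \le 1/2$, and $2^{-m} \bigl( 1+(2\rho_\alpha(z)-1)m \bigr)$ if $\alpha \ge 1/2$.
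\end{theorem}

\begin{theorem}
\label{th:main}
Start the half-line TASEP with first class particles at $1,\dots,k-1$ and a second class particle at $l \ge k$. The second class particle exits with probability
$$
\alpha^{l-k+1} \quad \text{if $\alpha \le 1/2$}, \qquad \frac{1+(2\rho_\alpha(k)-1)(l-k+1)}{2^{l-k+1}} \quad \text{if $\alpha \ge 1/2$}.
$$
\end{theorem}

\begin{remark}
\label{rem:1}
In \cite[Theorem 4.3]{B} the numerator has $l-k$ in place of $l-k+1$. This is a slip, and the argument given there also leads to $l-k+1$. For $k=l=1$ the printed value is $1/2$, although the particle exits before its first jump with probability $\alpha/(1+\alpha)$, which is larger when $\alpha>1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $t \to \infty$ in Proposition \ref{prop:tasep} and use Theorem \ref{th:LG}.
\end{proof}

For completeness we also prove Theorem \ref{th:LG}. We follow Liggett's approximation by segments \cite{L1} and use the matrices of \cite{DEHP}.

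\begin{proof}[Proof of Theorem \ref{th:LG}]
\textit{Step 1: segments.} Let $\pi_N$ be the stationary law of TASEP on $[1;N]$ in which particles leave from $N$ with rate $1$. On the space with basis $e_0,e_1,\dots$ define
$$
X_0 e_n = e_n+e_{n+1}, \qquad X_1 e_n = e_n+e_{n-1} \quad (e_{-1}=0), \qquad \lambda(e_n)=(\alpha^{-1}-1)^n.
$$
Give a binary word $\tau$ the weight $W(\tau) := \lambda(X_{\tau_1} \cdots X_{\tau_N} e_0)$. Since $X_1X_0=X_0+X_1$, $\alpha \lambda X_0=\lambda$ and $X_1e_0=e_0$, we have
\begin{equation}
\label{eq:W}
W(A10B)=W(A0B)+W(A1B), \qquad \alpha W(0B)=W(B), \qquad W(A1)=W(A)
\end{equation}
for all words $A,B$. By induction on the length, $W>0$. Let $g_i$ be $1-2\tau_i$ times the weight of $\tau$ with its $i$-th letter deleted. By \eqref{eq:W}, the net flow of weight into $\tau$ is $-g_1$ at the left end, $g_i-g_{i+1}$ at the bond $(i,i+1)$, and $g_N$ at the right end. These add up to zero, so $\pi_N=W/Z_N$ for a constant $Z_N$.

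\textit{Step 2: the limit.} By the basic coupling, the law at time $t$ of the process on $[1;N]$ started from $\varnothing$ increases stochastically in $t$, $N$ and $\alpha$. So the limits in $t$ and $N$ commute, and $\xi_t$ converges in law to $\nu := \lim_N \pi_N$. Write $\nu(A)$ for the probability that a configuration begins with the word $A$, and let $*$ stand for an arbitrary letter. By \eqref{eq:W},
$$
Z_{N-1}/Z_N=\pi_N(\tau_N=1)=\alpha \pi_N(\tau_1=0).
$$
So this ratio has a limit $J$, which is non-decreasing in $\alpha$. Summing \eqref{eq:W} over the remaining letters and letting $N \to \infty$, we get
$$
\nu(A10B)=J \nu(A{*}B), \qquad \alpha \nu(0B)=J \nu(B).
$$
Put $a(z,m) := \nu(*^{z-1}1^m)$ and $b(z,m) := \nu(*^{z-1}0^m)$, so that $a(z,0)=b(z,0)=1$. For $m \ge 1$ these relations give
\begin{gather}
\label{eq:a}
a(z,m+1)=a(z,m)-J a(z,m-1), \\
\label{eq:b}
b(z+1,m)=b(z,m+1)+J b(z+1,m-1), \qquad b(1,m)=(J/\alpha)^m.
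\end{gather}

\textit{Step 3: the value of $J$.} Note that $a(1,m) \ge \pi_m(1^m)>0$. Let $r_0 := \alpha$ and $r_m := a(1,m)/a(1,m-1)$ for $m \ge 1$. Then $J=r_m(1-r_{m+1})$ for all $m \ge 0$. The map $r \mapsto 1-J/r$ is increasing, so $r_m$ is monotone. Its limit $r \in [0;1]$ satisfies $J=r(1-r)$, whence $J \le 1/4$.

If $\alpha \le 1/2$, the Bernoulli product measure of density $\alpha$ is stationary and so dominates $\nu$. Thus $r_1 \le r_0$, hence $r \le \alpha$, and
$$
\alpha(1-\alpha) \le r_0(1-r_1) = J = r(1-r) \le \alpha(1-\alpha).
$$
So $J=\alpha(1-\alpha)$ for $\alpha \le 1/2$. By monotonicity, $J=1/4$ for $\alpha \ge 1/2$.

\textit{Step 4: the recursions.} If $\alpha \le 1/2$, the solution of \eqref{eq:b} is $b(z,m)=(1-\alpha)^m$. Then $a(z,1)=\alpha$, and \eqref{eq:a} gives $a(z,m)=\alpha^m$.

If $\alpha \ge 1/2$, then \eqref{eq:a} gives $a(z,m)=2^{-m}(1+(2a(z,1)-1)m)$, and it remains to find $a(z,1)$. The substitution $y(z,m) := 4^{z+m-1} \bigl( (m+1)2^{-m}-b(z,m) \bigr)$ turns \eqref{eq:b} into
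$$
y(z+1,m)=y(z,m+1)+y(z+1,m-1), \quad y(z,0)=0, \quad y(1,j)=(j+1)2^j-\alpha^{-j}.
$$
For $z \ge 2$ the coefficient of $y(1,j)$ in $y(z,1)$ therefore counts the positive $\pm 1$ paths from $1$ to $j$ which have $z-1$ up steps and end with an up step. By the ballot theorem there are $\frac{(2z-2-j)!\,(j-1)}{(z-1)!\,(z-j)!}$ of them. Hence $a(z,1)=4^{-z}y(z,1)=\rho_\alpha(z)$ for all $z \ge 1$.
\end{proof}

\subsection{Second class particle in the half-line ASEP}

In the model of \cite[Theorem 4.4]{B} the particle started at $l$ never leaves. It moves in the bulk as a second class particle and carries a label, $2$ or $3$. While it is at position $1$, the label changes from $3$ to $2$ with rate $\alpha$, and from $2$ to $3$ with rate $\gamma$. First class particles and holes obey the rules of Section \ref{sec:2}. Let $p_t$ be the probability that the label at time $t$ is $2$.

We assume that $\alpha-\gamma \le (1-q)/2$, which includes the setting $\gamma=q\alpha$, $\alpha \le 1/2$ of \cite{B}. Then the equation
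\begin{equation}
\label{eq:rho}
\alpha(1-\rho)-\gamma\rho=(1-q)\rho(1-\rho)
\end{equation}
has a unique root $\rho \in (0;1/2]$. We use Liggett's theorem \cite[Theorem VIII.3.9(a)]{L2} that every translation invariant stationary measure of ASEP on $\Z$ is a mixture of Bernoulli product measures.

\begin{theorem}
\label{th:asep}
If the initial label is $3$, then
$$
\lim_{t \to \infty} p_t = C_k \, \rho \bigl( \rho+(1-\rho)q \bigr)^{l-k}, \qquad C_k := \sum_{m=0}^{k-1} \binom{k-1}{m} \rho^m (1-\rho)^{k-1-m} d_m.
$$
If the initial label is $2$, then the limit is $1-\theta\, C_k\, \rho ( \rho+(1-\rho)q )^{l-k}$.
\end{theorem}

\begin{remark}
\label{rem:2}
The limit printed in \cite{B} is $\alpha(\alpha+(1-\alpha)q)^{l-k}$, for the initial label $2$. For $q=0$ that label never changes, so the label $3$ must be meant. Two more changes are needed. When $\gamma=q\alpha$, the density $\rho$ equals $\alpha$ only if $q=0$ or $\alpha=1/2$. Also, $C_1=1$, but $C_2=1-\theta(1-q)\rho$. With the initial label $3$, the printed expression is recovered for $q=\gamma=0$, and for $k=1$, $\gamma=q(1-\alpha)$.
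\end{remark}

\begin{proof}
Equivalently, at position $1$ the label is resampled with rate $\alpha+\gamma$, and becomes $2$ with probability $1/(1+\theta)$. The label does not affect the motion, and the first resampling time is distributed as $\sigma$. So $p_t$ equals $\Prob(\sigma \le t)/(1+\theta)$ for the initial label $3$, and $1-\theta\, \Prob(\sigma \le t)/(1+\theta)$ for the initial label $2$. By Proposition \ref{prop:asep}, it remains to show that $\xi_t$ converges to the Bernoulli product measure of density $\rho$.

This is a standard argument. The Bernoulli measure is stationary by \eqref{eq:rho}, so the law of $\xi_t$ increases to a stationary measure $\nu$ dominated by it. Under $\nu$ the current through every bond equals $J=\alpha-(\alpha+\gamma)\nu(\xi(1)=1)$. A limit point of the Ces\`aro averages of the shifts of $\nu$ is a translation invariant stationary measure on $\Z$ with current $J$. It is thus a mixture of Bernoulli measures, and by domination their densities are at most $\rho \le 1/2$. So $J \le (1-q)\rho(1-\rho)$, and \eqref{eq:rho} gives $\nu(\xi(1)=1) \ge \rho$.

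Consequently, an ordered coupling of $\nu$ and the Bernoulli measure which is stationary for the coupled dynamics has no discrepancy at $1$. With positive probability, newly arriving particles push the leftmost discrepancy to $1$ within unit time. So there are no discrepancies at all.
\end{proof}

\subsection{Second class particle in qTAZRP}

From now on $\alpha \in [0;1)$ is a free parameter. Set
$$
\mu_\alpha(n) := (\alpha;q)_\infty \frac{\alpha^n}{(q;q)_n}, \qquad \kappa(\alpha) := \sum_{j \ge 0} \frac{q^j}{(1-\alpha q^j)^2}.
$$
The function $\kappa$ increases from $1/(1-q)$ to $\infty$. From $\sum_n \alpha^n/(q;q)_n=1/(\alpha;q)_\infty$ we see that $\sum_n q^n \mu_\alpha(n)=1-\alpha$, and that $\mu_\alpha$ has mean $\int_0^\alpha \kappa$. We use the local equilibrium theorem of Andjel--Vares \cite{AV} in the following case.

\begin{theorem}
\label{th:AV}
Let $0<\alpha<\beta<1$. Let $\zeta_t$ be qTAZRP on $\Z$, started with independent $\mu_\beta$-distributed numbers of particles at the negative positions and no other particles. As $t \to \infty$, the variables $\zeta_t(\lfloor t/\kappa(\alpha) \rfloor+j)$, $j \in \Z$, converge in finite dimensional distributions to independent variables with law $\mu_\alpha$.
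\end{theorem}

\begin{theorem}
\label{th:zrp}
In the setting of Section \ref{sec:zrp}, for all $s \ge 0$ and $\alpha \in [0;1)$,
$$
\lim_{t \to \infty} \Prob \left( \frac{\mathfrak h(t)}{t} \ge \frac{1}{\kappa(\alpha)} \right) = 1-(1-\alpha)^{s+1}.
$$
\end{theorem}

\begin{remark}
\label{rem:3}
For $s=0$ this agrees with \cite[Theorem 4.7]{B}. For $s \ge 1$ the limit printed there is $1-\alpha^2(1-\alpha)^{s-1}$. This cannot hold, since it decreases near $\alpha=0$, while the probability is non-decreasing in $\alpha$.
\end{remark}

\begin{proof}
We first transfer Theorem \ref{th:AV} to $\xi_t$. For $v=1/\kappa(\alpha) \in (0;1-q)$ let $R(v)$ be the mean of $\mu_\alpha$. This function is continuous, and by Fubini's theorem
$$
\int_0^{1-q} R(v) \, dv = 1 = \frac{\E|\xi_t|}{t} = \int_0^\infty \E \xi_t(\lfloor vt \rfloor) \, dv.
$$
For any $\beta$ the basic coupling gives $\xi_t \ge \zeta_t$ on $\Z_{\ge 0}$, so $\liminf_t \E \xi_t(\lfloor vt \rfloor) \ge R(v)$. The equality of the integrals then forces convergence in $L^1(0;1-q)$. Moving the infinite pile to the right only adds particles, so $\E \xi_t(x)$ is non-increasing in $x$. The convergence is therefore locally uniform. It follows that for $\beta>\alpha$ and fixed $j$ the mean of $\xi_t-\zeta_t \ge 0$ at $\lfloor vt \rfloor+j$ tends to zero. Hence $\xi_t$ has the same local limit as $\zeta_t$.

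Now apply Proposition \ref{prop:zrp} with $x=\lceil t/\kappa(\alpha) \rceil$. Each of the $s+1$ asymptotically independent positions contributes a factor $1-\alpha$ to the expectation. This proves the theorem for $\alpha>0$, and the case $\alpha=0$ follows by monotonicity.
\end{proof}

\end{document}
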